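\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathsf A}
\newcommand{\sK}{\mathsf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\law}{\xrightarrow[N,n\to\infty]{\mathcal D}}

\title{Efficient drift estimation for discretely observed\\ fractional interacting particle systems}
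\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles in mean-field interaction, perturbed by independent fractional Brownian motions and recorded on a grid of $n$ steps in a fixed time interval. For every Hurst index $H\in(0,1)$ we construct an estimator of a multidimensional drift parameter which is asymptotically normal at rate $\sqrt N$ as $N,n\to\infty$, with no relation between $N$ and $n$. The Hurst index, the diffusion coefficient and the initial law are unknown. We prove that the discrete experiment is locally asymptotically normal in the drift parameter, with the Fisher information of the continuously observed system, and that the estimator attains the resulting lower bound. The central limit theorem of Amorino, Puel and Shevchenko for this model needs $H>1/4$ and restrictions on the mesh, and its rate is slower than $\sqrt N$ for $H\le3/4$. Our main step is to show that the discretization error of a weighted score fluctuates by only $o(N^{-1/2})$. It can therefore be removed by simulation at no cost in asymptotic variance.
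\end{abstract}

\tableofcontents

\section{Introduction}

Interacting particle systems (IPS) describe populations in which each individual reacts to the distribution of the others \cite{Szn,CD}. When the random input has memory, fractional Brownian motion (fBm) is the simplest Gaussian model for it. The particles are then neither Markov processes nor semimartingales, and it is not clear how much information on the drift survives when they are sampled in time. We study this question for the system
\begin{equation}\label{model}
\begin{cases}
\dd X^{i}_t=b(\theta_0,X^{i}_t,\mu^N_t)\,\dd t+\sigma\,\dd B^{i,H}_t,\qquad i=1,\dots,N,\quad t\in[0,T],\\
X_0=(X^1_0,\dots,X^N_0)\sim\mu_0^{\otimes N},\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\end{cases}
\end{equation}
The $B^{i,H}$ are independent standard fBms in $\R^d$, independent of $X_0$, and $\theta_0$ is an interior point of a compact convex set $\Theta\subset\R^p$. The function $b$ is known, while $\theta_0$, $H\in(0,1)$, $\sigma>0$ and $\mu_0$ are not. The horizon $T$ is fixed and the data are
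\begin{equation}\label{data}
(X^i_{t_k})^{i=1,\dots,N}_{k=0,\dots,n},\qquad t_k=k\alpha_n,\quad\alpha_n=T/n .
\end{equation}

For Brownian noise and continuous observation, maximum likelihood was studied by Kasonga \cite{Kas}, and local asymptotic normality (LAN) was proved by Della Maestra and Hoffmann \cite{DH}. For discrete data, Amorino, Heidari, Pilipauskait\.e and Podolskij \cite{AHPP} obtained a central limit theorem (CLT) under the condition $N\alpha_n\to0$. Heidari and Podolskij \cite{HP} proved LAN for discretely observed independent McKean--Vlasov diffusions. They point out that no general method is available for the interacting system, for lack of bounds on its transition density.

For fractional noise, likelihood methods have mostly been developed for one long trajectory. We refer to \cite{KLB,TV} for the maximum likelihood estimator and to \cite{LNT,Chi} for LAN under continuous observation. For fractional IPS, Amorino, Nourdin and Shevchenko \cite{ANS} obtained the rate $\sqrt N$ from continuous observation, when $H\ge1/2$ and $b$ is linear in $\theta$.

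The closest work, and our starting point, is that of Amorino, Puel and Shevchenko \cite{APS}. To our knowledge it contains the only CLT for the drift based on \eqref{data} when $H\neq1/2$. It treats $d=p=1$ and $H\in(\frac14,\frac12)\cup(\frac12,1)$. The rate in \cite[Theorems 3.16 and 3.20]{APS} is
\[
\sqrt{Nn^{4H-3}}\quad(H<\tfrac34),\qquad \sqrt{N/\log n}\quad(H=\tfrac34),\qquad\sqrt N\quad(H>\tfrac34).
\]
For $H\le3/4$ it gets worse when observations are added in time. The theorems require $n^{3-4H}\log^2 n=o(N)$. They also require $N=o(n)$ for $H>\frac12$, $N=o(n^{1+2H})$ for $H\in(\frac13,\frac12)$, and $N=o(n^{1+4H})$ for $H\in(\frac14,\frac13]$.

We prove the following for all $H\in(0,1)$ and all $d,p\ge1$, when $N$ and $n$ tend to infinity in an arbitrary way.
\begin{itemize}
\item The drift parameter is estimated at rate $\sqrt N$ with a Gaussian limit (Theorem~\ref{thm:clt}).
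\item The parameters $H$ and $\sigma$ are estimated at the rates $\sqrt{Nn}$ and $\sqrt{Nn}/\log n$, which \cite{APS} obtains under the above mesh conditions (Theorem~\ref{thm:joint}).
\item The discrete experiment is LAN in $\theta$, and our estimator is asymptotically efficient. Its local minimax risk could not be reduced by observing the whole paths and knowing $(H,\sigma,\mu_0)$ (Theorem~\ref{thm:lan}).
\end{itemize}
The case $H=1/2$ is included. For a constant diffusion coefficient and a drift satisfying our assumptions, we thus dispense with the condition $N\alpha_n\to0$ of \cite{AHPP} and settle the drift part of the problem raised in \cite{HP}.

The estimator of \cite{APS} makes a centred sum of squares as close to zero as possible, so it inherits the fluctuations of the quadratic variation of the noise. We use instead a score weighted by the inverse covariance matrix of the increments. Two difficulties arise. First, this score is not a martingale, because the particles feel the noise between observation times. We deal with this by freezing its integrand on a coarser grid. Second, its discretization error is not negligible when $N$ is large compared with $n$. We prove that this error concentrates around its conditional mean at a scale $o(N^{-1/2})$, and that the mean depends weakly on the parameters. A logarithmic number of corrected scoring steps then removes it.

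Several ingredients are classical. Centring a discretized score is an idea of Bibby and S\o rensen \cite{BS}. Correcting a bias by simulation underlies indirect inference \cite{GMR} and the iterative bootstrap \cite{Kuk}. We estimate $(H,\sigma)$ by filtered quadratic variations \cite{IL,Coe}, as does \cite{APS}. The passage from continuous to discrete LAN follows a principle of Le Cam and Yang \cite{LY}.

Section~\ref{sec:model} defines the estimators and lists the assumptions. The results are stated in Section~\ref{sec:main}, applied to two models in Section~\ref{sec:ex}, and proved in Section~\ref{sec:proofs}. The appendix collects the facts we need on fBm and on Lions derivatives.

\subsection*{Notations}
Limits are taken along any sequence of pairs with $N\wedge n\to\infty$, and estimates are meant for $N\wedge n$ large. Constants $c$ may depend on the model and on the order of a moment, but not on $N$, $n$ or $i$. We write $\xi=O_L(a)$ if $|\xi|\le a\xi'$, where each moment of $\xi'$ is bounded by such a constant. A bound $O_L$ or $o_\P$ is \emph{uniform} in a parameter if one dominating variable serves for all its values.

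For a path $g$ we set $g_{st}=g_t-g_s$. Its H\"older seminorm is $[g]_\gamma$, and $\|g\|_\gamma=\|g\|_\infty+[g]_\gamma$. We also put
\[
\Delta g=(g_{t_kt_{k+1}})_{0\le k<n},\qquad \A g=\Big(\int_{t_k}^{t_{k+1}}g_s\,\dd s\Big)_{0\le k<n}.
\]
For $1\le l\le n$, the step function $g^{[l]}$ is obtained by freezing $g$ at the left endpoints of the partition $(t_{\lfloor jn/l\rfloor})_{0\le j\le l}$, whose cells have length at most $2T/l$. For $y=(y^1,\dots,y^N)$, let
\[
\mu^y=\frac1N\sum_i\delta_{y^i},\qquad |y|_{N,q}=\Big(\frac1N\sum_i|y^i|^q\Big)^{1/q},\qquad\br{y}_i=|y^i|+|y|_{N,2}.
\]
The space $\mathcal P_2(\R^d)$ carries the Wasserstein distance $W_2$, so that $W_2(\mu^y,\mu^z)\le|y-z|_{N,2}$. Given a function $f(x,\mu)$ and a family $Y$ of $N$ paths, $f^i(Y)$ is the path $t\mapsto f(Y^i_t,\mu^{Y_t})$. We abbreviate $f^i=f^i(X)$, $f^{i,[l]}=(f^i)^{[l]}$, $b_\theta=b(\theta,\cdot,\cdot)$ and $\dot b_\theta=\partial_\theta b(\theta,\cdot,\cdot)\in\R^{d\times p}$.

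\section{Model and Assumptions}\label{sec:model}

We write $\vartheta_0=(\theta_0,H,\sigma)$ for the true parameter and $\vartheta=(\theta,h,\tau)$ for a generic one. Let $\Gamma_h$ be the $n\times n$ covariance matrix of the grid increments of a scalar fBm of index $h$. For sequences $u,v$ of $n$ scalars, vectors or matrices, set
\[
(u,v)_h=\sum_{k,k'}(\Gamma_h^{-1})_{kk'}\,u_k^\top v_{k'} .
\]
For scalar or vector entries, $|u|_h^2=(u,u)_h$. Matrix-valued objects are estimated column by column.

Choose integers $m=m(N,n)\to\infty$ with $m\le\sqrt n$, for instance $m=\lceil\log n\rceil$. The contrast, the score and the empirical information are
\begin{align*}
Q(\theta,h)&=\frac1N\sum_i\big|\Delta X^i-\A b_\theta^{i,[m]}\big|_h^2,\\
S(\theta,h;Y)&=\frac1N\sum_i\big(\A\dot b^i_\theta(Y)^{[m]},\,\Delta Y^i-\A b^i_\theta(Y)^{[n]}\big)_h,\\
J(\theta,h)&=\frac1N\sum_i\big(\A\dot b_\theta^{i,[m]},\A\dot b_\theta^{i,[m]}\big)_h .
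\end{align*}
They involve only values on the observation grid. For $a=1,2$, let $\nabla_{a,k}g=g_{t_{k+2a}}-2g_{t_{k+a}}+g_{t_k}$ and
\[
V_a(Y)=\frac1{Nd(n-3)}\sum_i\sum_{k=0}^{n-4}|\nabla_{a,k}Y^i|^2,\qquad V=(V_1,V_2).
\]
If $B^h$ denotes a family of $N$ independent fBms of index $h$, then $\E V_a(\tau B^h)=\tau^2(4-4^h)(a\alpha_n)^{2h}$. These two relations are inverted by
\[
\Psi(v_1,v_2)=(h,\tau),\qquad h=\tfrac12\log_2(v_2/v_1),\quad\tau^2=\frac{v_1\alpha_n^{-2h}}{4-4^h}.
\]

We next define the discretization errors. Take $\theta\in\Theta$ and continuous paths $Z=(Z^1,\dots,Z^N)$ starting from $0$. Let $Y$ be the particle system and $\tilde Y$ its Euler scheme, both started from the observed $X_0$:
\begin{equation}\label{flow}
Y^i_t=X^i_0+\int_0^tb^i_\theta(Y)_s\,\dd s+Z^i_t,\qquad
\tilde Y^i_{t_{k+1}}=\tilde Y^i_{t_k}+\alpha_nb^i_\theta(\tilde Y)_{t_k}+Z^i_{t_kt_{k+1}}.
\end{equation}
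Set
\[
R(\theta,h,Z)=S(\theta,h;Y)-S(\theta,h;\tilde Y),\qquad P(\theta,Z)=V(Y)-V(Z).
\]

The initial estimator $\vartheta^{(0)}$ consists of $(h^{(0)},\tau^{(0)})=\Psi(V(X))$ and a measurable minimizer $\theta^{(0)}$ of $Q(\cdot,h^{(0)})$ on $\Theta$. For $0\le\nu<\nu_N:=\lceil\log N\rceil+1$, define
\begin{equation}\label{iteration}
\begin{aligned}
\theta^{(\nu+1)}&=\theta^{(\nu)}+J(\theta^{(\nu)},h^{(\nu)})^{-1}\big(S(\theta^{(\nu)},h^{(\nu)};X)-\beta_\nu\big),\\
(h^{(\nu+1)},\tau^{(\nu+1)})&=\Psi\big(V(X)-\rho_\nu\big).
\end{aligned}
\end{equation}
Our estimator is $\hat\vartheta=(\hat\theta,\hat H,\hat\sigma)=\vartheta^{(\nu_N)}$. It is given a fixed value if a step is undefined or leaves $\Theta\times(0,1)\times(0,\infty)$. We consider three choices of the corrections.
\begin{itemize}
\item The \emph{plain} estimator uses $(\beta_\nu,\rho_\nu)=0$.
\item The \emph{simulated} estimator uses $(\beta_\nu,\rho_\nu)=(R(\theta,h,\tau B^h),P(\theta,\tau B^h))$ at $\vartheta=\vartheta^{(\nu)}$, where one new independent family $B^h$ is drawn at each step.
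\item The \emph{centred} estimator uses the expectation of this pair over $B^h$. It is not randomized.
\end{itemize}

Let $\bar X^i$ solve the McKean--Vlasov equation
\[
\dd\bar X^i_t=b(\theta_0,\bar X^i_t,\bar\mu_t)\,\dd t+\sigma\,\dd B^{i,H}_t,\qquad\bar X^i_0=X^i_0,\qquad\bar\mu_t=\operatorname{Law}(\bar X^i_t).
\]
We write $\bar f^i_t=f(\bar X^i_t,\bar\mu_t)$, and drop the index when $i=1$. Under the first two assumptions below, this equation is well posed \cite{CDFM}, and so is \eqref{flow}, path by path.

\begin{assumption}[Moments]\label{A1}
The law $\mu_0$ has finite moments of all orders.
\end{assumption}
\begin{assumption}[Lipschitz conditions]\label{A2}
The drift is $C^2$ in $\theta$. The functions $b$, $\partial_\theta b$ and $\partial^2_\theta b$ are Lipschitz in $(x,\mu)$, with a constant independent of $\theta\in\Theta$.
\end{assumption}
\begin{assumption}[Identifiability]\label{A3}
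If $\theta\ne\theta_0$, then $\E\int_0^T|(b_\theta-b_{\theta_0})(\bar X_t,\bar\mu_t)|^2\dd t>0$.
\end{assumption}
\begin{assumption}[Non-degeneracy]\label{A4}
The matrix $\E\int_0^T(\dot b_{\theta_0}^\top\dot b_{\theta_0})(\bar X_t,\bar\mu_t)\,\dd t$ is invertible.
\end{assumption}

These four conditions follow from the hypotheses of the CLT in \cite{APS}. The first two are contained in Assumptions 1 and 9 there. If our third or fourth condition fails, then the integrands in Assumption 3 or 4 of \cite{APS} vanish identically, so that assumption fails too. The next condition is used only to remove the restriction on the mesh.

\begin{assumption}[Smoothness]\label{A5}
For $f\in\{b,\partial_\theta b\}$, the derivative $\partial_xf(\theta,x,\mu)$ and the Lions derivative $\partial_\mu f(\theta,x,\mu)(z)$ exist. They are bounded and Lipschitz in $(x,\mu,z)$, uniformly in $\theta$.
\end{assumption}

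\section{Main results}\label{sec:main}

\subsection{Propagation of chaos}

The information on the drift is measured by the Cameron--Martin norm of its primitive. For a bounded measurable $g$ on $[0,T]$, this is
\begin{equation}\label{CM}
\|g\|_*=\sup\Big\{\int_0^T\phi_t^\top g_t\,\dd t:\ \phi\text{ a step function},\ \E\Big|\int_0^T\phi_t^\top\dd B^{1,H}_t\Big|^2\le1\Big\}.
\end{equation}
The same definition applies to scalar $g$, with a scalar fBm. Where it is finite, this norm comes from an inner product $\langle\cdot,\cdot\rangle_*$ (Appendix~\ref{app:int}). It vanishes only if $g=0$ a.e., and it is the $L^2$ norm when $H=1/2$.

Let $\cL$ be the set of $\R^d$-valued functions with $|f(0,\delta_0)|\le1$ and $|f(x,\mu)-f(x',\mu')|\le|x-x'|+W_2(\mu,\mu')$. Put $\kappa=H\wedge\frac12$.

\begin{proposition}\label{prop:chaos}
Under Assumptions \ref{A1} and \ref{A2}, the following hold.
\begin{enumerate}
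\item[(i)] Uniformly in $f\in\cL$, we have $\|f^i\|_*=O_L(1)$ and $\|f^i-f^{i,[l]}\|_*=O_L(l^{-\kappa})$, with constants independent of $l\le n$. The same holds for $\bar f^i$.
\item[(ii)] For each $f\in\cL$, $\E\|f^i-\bar f^i\|_*^2\to0$.
\item[(iii)] For $f,g\in\cL$ and $l,l'\in\{m,n\}$, uniformly in $|h-H|\le n^{-1/2}$,
\[
\frac1N\sum_i(\A f^{i,[l]},\A g^{i,[l']})_h=\E\langle\bar f,\bar g\rangle_*+o_\P(1).
\]
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:pchaos}. We can now define the $p\times p$ matrices
\[
\cJ=\Big(\E\big\langle\partial_{\theta_j}b(\theta_0,\bar X,\bar\mu),\,\partial_{\theta_{j'}}b(\theta_0,\bar X,\bar\mu)\big\rangle_*\Big)_{j,j'},\qquad\cI=\sigma^{-2}\cJ .
\]
They are invertible under Assumption~\ref{A4}.

\subsection{Consistency of the estimator}

The components of $\vartheta$ are estimated at different speeds, so we use the norm
\[
\|\vartheta\|_n=|\theta|+\sqrt n\,|h|+\frac{\sqrt n}{\log n}\,|\tau| .
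\]
For a pair $(h,\tau)$ the first term is omitted. The next result is proved in Section~\ref{sec:pcons}.

\begin{theorem}\label{thm:cons}
Under Assumptions \ref{A1}--\ref{A3}, $\|\vartheta^{(0)}-\vartheta_0\|_n\to0$ in probability.
\end{theorem}

\subsection{A Central Limit Theorem}

We first linearize the score. Collect the two discretization errors in
\[
\cR(\theta,h,Z)=\big(R(\theta,h,Z),\ n^{2H+1/2}P(\theta,Z)\big).
\]
Let $R_0$, $P_0$ and $\cR_0$ be their values at $\theta_0$, $H$ and the noise $\sigma B^H$ that generated the data. Put
\[
\varepsilon_n=n^{-1/2}+(m/n)^H .
\]

\begin{proposition}\label{prop:score}
Under Assumptions \ref{A1} and \ref{A2}, $\cR_0=O_L(\varepsilon_n)$. Moreover, there is an average $M$ of $N$ i.i.d.\ centred vectors with covariance $\cJ$ such that, for any deterministic $\delta\to0$ and uniformly in $\|\vartheta-\vartheta_0\|_n\le\delta$,
\begin{align*}
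J(\theta,h)&=\cJ+o_\P(1),\\
S(\theta,h;X)&=\sigma M+R_0-\cJ(\theta-\theta_0)+o_\P(1)\big(N^{-1/2}+\|\vartheta-\vartheta_0\|_n\big).
\end{align*}
The law of the summands of $M$ does not depend on $N$ or $n$.
\end{proposition}

The bound $\varepsilon_n$ does not improve with $N$. The key point is that $\cR_0$ can nevertheless be predicted to an accuracy $o_\P(N^{-1/2})$. Let $\bar\cR(\vartheta)=\E[\cR(\theta,h,\tau B^h)\mid X_0]$, where $B^h$ is independent of $X_0$.

\begin{proposition}\label{prop:bias}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A5}, there are $\lambda>0$ and an $X_0$-measurable variable $L=O_L(1)$ such that, whenever $\theta\in\Theta$ and $\|\vartheta-\vartheta_0\|_n\le1$,
\begin{align}
\E\big[|\cR(\theta,h,\tau B^h)-\bar\cR(\vartheta)|^2\mid X_0\big]^{1/2}&\le Ln^{-\lambda}N^{-1/2},\label{conc}\\
|\bar\cR(\vartheta)-\bar\cR(\vartheta_0)|&\le Ln^{-\lambda}\|\vartheta-\vartheta_0\|_n.\label{contr}
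\end{align}
\end{proposition}

These two propositions lead to our main result. All three proofs are in Section~\ref{sec:pclt}.

\begin{theorem}\label{thm:clt}
Let $H\in(0,1)$ and let Assumptions \ref{A1}--\ref{A4} hold.
\begin{enumerate}
\item[(i)] Under Assumption \ref{A5}, the centred and the simulated estimators satisfy
\begin{equation}\label{clt}
\sqrt N(\hat\theta-\theta_0)\law\mathcal N(0,\cI^{-1}),
\end{equation}
with no condition on the relative growth of $N$ and $n$.
\item[(ii)] Without Assumption \ref{A5}, the plain estimator satisfies $\hat\theta-\theta_0=O_\P(N^{-1/2}+\varepsilon_n)$. It satisfies \eqref{clt} if $N\varepsilon_n^2\to0$.
\end{enumerate}
In both cases $\hat\sigma^{-2}J(\hat\theta,\hat H)\to\cI$ in probability.
\end{theorem}

\begin{remark}\rm
Part (ii) already improves on the CLT of \cite{APS} under the hypotheses made there, for $\Theta$ an interval. If $H>1/2$ and $m=\lceil\log n\rceil$, the condition $N\varepsilon_n^2\to0$ is exactly $N\alpha_n\to0$. If $H\in(\frac14,\frac12)$, the mesh conditions of \cite{APS} imply $Nn^{2H-3}\to0$. Then $N^{-1/2}+\varepsilon_n=o((Nn^{4H-3})^{-1/2})$ when $m$ grows slowly enough.

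Assumption~\ref{A5} is not comparable with the smoothness assumed in \cite{APS} for $H<1/2$. In $x$ it asks for one Lipschitz derivative of $b$ instead of three or five bounded ones. In $\mu$ it asks that the Lions derivatives of both $b$ and $\partial_\theta b$ be Lipschitz. We do not address almost sure convergence, which is considered in \cite{APS}.
\end{remark}

\subsection{Joint estimation of the Hurst parameter and diffusion coefficient}

Let $B$ be a two-sided scalar fBm of index $H$, and let $\varrho_{aa'}(k)$ be the correlation between $B_{2a}-2B_a+B_0$ and $B_{k+2a'}-2B_{k+a'}+B_k$. Set
\[
C_{aa'}=\frac2d\sum_{k\in\mathbb Z}\varrho_{aa'}(k)^2,\qquad\Sigma_H^2=\frac{C_{11}+C_{22}-2C_{12}}{(2\log2)^2}.
\]

\begin{theorem}\label{thm:joint}
In each case where Theorem \ref{thm:clt} asserts \eqref{clt},
\[
\sqrt{Nn}\,(\hat H-H)\law\mathcal N(0,\Sigma_H^2),\qquad
\frac{\sqrt{Nn}}{\log n}\,\frac{\hat\sigma-\sigma}\sigma=\sqrt{Nn}\,(\hat H-H)+o_\P(1).
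\]
\end{theorem}

This is proved together with Theorem~\ref{thm:clt}. We do not claim that $\Sigma_H^2$ is optimal.

\subsection{Local asymptotic normality and efficiency}

Fix $(H,\sigma,\mu_0)$. When the drift parameter is $\theta$, let $\P^N_\theta$ be the law of the $N$ paths and $\P^{N,n}_\theta$ the law of \eqref{data}. Put $\mathcal Z_N=\sigma^{-1}\sqrt NM$, which converges in law to $\mathcal N(0,\cI)$.

\begin{theorem}\label{thm:lan}
Let $H\in(0,1)$, let Assumptions \ref{A1} and \ref{A2} hold, and let $\theta_N=\theta_0+v_N/\sqrt N$ with $v_N\to v$. Under $\theta_0$,
\begin{equation}\label{lan}
\log\frac{\dd\P^N_{\theta_N}}{\dd\P^N_{\theta_0}}=v^\top\mathcal Z_N-\frac12v^\top\cI v+o_\P(1).
\end{equation}
If Assumption \ref{A5} holds or $N\varepsilon_n^2\to0$, the same expansion holds for $\log(\dd\P^{N,n}_{\theta_N}/\dd\P^{N,n}_{\theta_0})$. In each case where Theorem \ref{thm:clt} asserts \eqref{clt}, $\sqrt N(\hat\theta-\theta_N)$ converges in law to $\mathcal N(0,\cI^{-1})$ under $\theta_N$.
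\end{theorem}

The proof is in Section~\ref{sec:plan}. Let $\ell\ge0$ be a bounded continuous loss with convex symmetric sublevel sets. By the local asymptotic minimax theorem \cite[Theorem 3.11.5]{VW}, if \eqref{lan} holds with $\cI$ invertible, then all estimators $T_N$ based on the whole paths satisfy
\[
\lim_{A\to\infty}\liminf_{N\to\infty}\sup_{|v|\le A}\E_{\theta_0+v/\sqrt N}\,\ell\big(\sqrt N(T_N-\theta_0)-v\big)\ge\int\ell\,\dd\mathcal N(0,\cI^{-1}).
\]
The last assertion of Theorem~\ref{thm:lan} shows that $\hat\theta$ achieves equality. Thus neither the rate nor the covariance in \eqref{clt} can be improved.

\section{Examples}\label{sec:ex}

We check Assumptions \ref{A2}--\ref{A5} for the two scalar models simulated in \cite{APS}. Note that $\bar\mu_t$ has full support for $t>0$. Indeed, given its initial value, $\bar X_t$ is a continuous and surjective function of the noise path, and fBm charges every nonempty open set of continuous paths starting from $0$.

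For $b(\theta,x,\mu)=-\theta(x-\int y\,\mu(\dd y))$, Assumptions \ref{A2} and \ref{A5} are clear. The other two hold because $\bar X_t$ is not constant. Any compact interval $\Theta$ is allowed.

The opinion model is $b(\theta,\cdot,\mu)=\Phi_\theta*\mu$ with $\Theta=[-1,1]$ and $\Phi_\theta(x)=-x\varphi(|x|-\theta)$. Here $\varphi$ is smooth, positive on $(-1,1)$ and zero elsewhere. The kernel and its $\theta$-derivatives have bounded Lipschitz derivatives in $x$, which gives Assumptions \ref{A2} and \ref{A5}. If Assumption \ref{A3} or \ref{A4} failed, we would have $\Phi*\bar\mu_t\equiv0$ for some $t>0$, where $\Phi=\Phi_\theta-\Phi_{\theta_0}$ or $\Phi=\partial_\theta\Phi_{\theta_0}$. The Fourier transform of $\Phi$ is entire and would vanish near $0$, so $\Phi=0$. This is false for $\theta_0\in(-1,1)$ and $\theta\ne\theta_0$.

\section{Proof of the main results}\label{sec:proofs}

Fix $\gamma$ with
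\begin{equation}\label{gamma}
\max\{2H-1,\ H/2,\ H-\tfrac14\}<\gamma<H .
\end{equation}
By Assumption~\ref{A2} and the convexity of $\Theta$,
\begin{equation}\label{class}
b_\theta,\dot b_\theta\in c\cL,\qquad b_\theta-b_{\theta'},\ \dot b_\theta-\dot b_{\theta'}\in c|\theta-\theta'|\cL,\qquad b_\theta-b_{\theta_0}-\dot b_{\theta_0}(\theta-\theta_0)\in c|\theta-\theta_0|^2\cL .
\end{equation}
We use Gr\"onwall's lemma in the following form:
\begin{equation}\label{gron}
|u^i_t|\le w^i+c\int_0^t\br{u_s}_i\,\dd s\ \text{ for all }i,t\quad\Longrightarrow\quad\br{u_t}_i\le e^{3cT}\br{w}_i .
\end{equation}
To see it, take the norm $|\cdot|_{N,2}$ in the hypothesis and add the result to the hypothesis. This gives $\br{u_t}_i\le\br w_i+3c\int_0^t\br{u_s}_i\dd s$. The argument also works with left Riemann sums, and with $|\cdot|_{N,1}$ in place of $|\cdot|_{N,2}$.

\subsection{Proof of propagation of chaos}\label{sec:pchaos}

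\begin{proof}[Proof of Proposition \ref{prop:chaos}]
(i) By \eqref{gron}, $\sup_t\br{X_t}_i=O_L(1)$. The equation then gives, for all $f\in\cL$,
\begin{equation}\label{incr}
\|f^i\|_\infty\le1+\sup_t\br{X_t}_i=O_L(1),\qquad|f^i_{st}|\le\br{X_{st}}_i,\qquad\big\|\br{X_{st}}_i\big\|_{L^q}\le c|t-s|^H.
\end{equation}
Let $g=f^i-f^{i,[l]}$, extended by zero, and $\delta=2T/l$. For $H\le1/2$, the bound on $\|g\|_*$ follows from \eqref{incr} and $\|g\|_*\le c\|g\|_{L^2([0,T])}$ (Lemma~\ref{lem:cm}).

Let $H>1/2$. By \eqref{incr}, $|g_{t+u}-g_t|$ is dominated, independently of $f$, by a variable of $L^q$ norm at most $c\delta^H$. The bound improves to $cu^H$ if $t$ and $t+u$ lie in the same cell, and the difference vanishes if both lie outside $[0,T]$. The set of $t$ for which $[t,t+u]$ contains a partition point has measure at most $(l+1)u$. By Minkowski's inequality and $2H>1$, the integral $\int_\R|g_{t+u}-g_t|^2\dd t$ is therefore dominated by a variable of $L^q$ norm at most $c\delta^{2H}\min(1,u/\delta)$. Since
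\[
\int_0^\infty u^{-2H}\delta^{2H}\min(1,u/\delta)\,\dd u=c\delta,
\]
Lemma~\ref{lem:cm} gives $\|g\|_*=O_L(l^{-1/2})$.

For any $H$, taking $l=1$ and using $\|\one_{[0,T]}\|_*<\infty$ gives $\|f^i\|_*=O_L(1)$. The proof for $\bar f^i$ is the same, starting from $|\bar f^i_{st}|\le|\bar X^i_{st}|+\|\bar X_{st}\|_{L^2}$.

(ii) We use Sznitman's coupling \cite{Szn}. Let $\bar\mu^N_t$ be the empirical measure of the $\bar X^i_t$. The noise cancels in $X^i-\bar X^i$, so exchangeability and Gr\"onwall's lemma give
\[
\sup_t\E\big[|X^i_t-\bar X^i_t|^2+W_2^2(\mu^N_t,\bar\mu_t)\big]\le c\sup_t\E W_2^2(\bar\mu^N_t,\bar\mu_t).
\]
The right side tends to $0$, because the mean squared $W_2$ error of an empirical measure tends to $0$ uniformly over laws with bounded eighth moment \cite[Theorem 1]{FG}. Hence $\E\|f^{i,[l]}-\bar f^{i,[l]}\|_*^2\to0$ for fixed $l$, as indicators of intervals have bounded norm. By (i), $\limsup\E\|f^i-\bar f^i\|_*^2\le cl^{-2\kappa}$, and $l$ is arbitrary.

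(iii) By Lemma~\ref{lem:cov}(b), replacing $h$ by $H$ costs $O_L(n^{-1/2}\log n)$. By (i), (ii) and Lemma~\ref{lem:cm}(a), we may then replace $f^{i,[l]},g^{i,[l']}$ by $\bar f^i,\bar g^i$ with an error tending to $0$ in $L^1$. Next, $(\A\bar f^i,\A\bar g^i)_H\to\langle\bar f^i,\bar g^i\rangle_*$ in $L^1$, by Lemma~\ref{lem:cm}(a), polarization and dominated convergence. The law of large numbers concludes.
\end{proof}

\subsection{Proof of consistency}\label{sec:pcons}

Let $I_j=[s_j,s_{j+1})$, $0\le j<m$, be the cells used for $g^{[m]}$, and let $\chi_j=\A\one_{I_j}$. By Lemma~\ref{lem:cm},
\begin{equation}\label{chi}
|\chi_j|_H\le\|\one_{I_j}\|_*\le cm^{H-1}.
\end{equation}
In \eqref{flow}, the error $e_k=Y_{t_k}-\tilde Y_{t_k}$ satisfies $e_0=0$ and
\begin{equation}\label{euler}
e^i_{k+1}=e^i_k+\alpha_n\big(b^i_\theta(Y)-b^i_\theta(\tilde Y)\big)_{t_k}+r^i_k,\qquad r^i=\A\big(b^i_\theta(Y)-b^i_\theta(Y)^{[n]}\big).
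\end{equation}
Take $\theta=\theta_0$ and $Z=\sigma B^H$. Then $Y=X$, and we call the Euler scheme $\tilde X$. By \eqref{incr}, $\sum_k|r^i_k|=O_L(n^{-H})$, so \eqref{gron} gives $\max_k\br{e_k}_i=O_L(n^{-H})$. Write $\tilde f^i=f^i(\tilde X)^{[m]}$. With \eqref{chi} we obtain, uniformly in $f\in\cL$,
\begin{equation}\label{eulerbd}
\max_j|f^i_{s_j}-\tilde f^i_{s_j}|=O_L(n^{-H}),\qquad\|f^{i,[m]}-\tilde f^i\|_*=O_L((m/n)^H).
\end{equation}
Let $\cW^i$ be the It\^o integral of Appendix~\ref{app:int}. We compare three linear functionals of $f$:
\[
U(f,h)=\frac1N\sum_i(\A f^{i,[m]},\Delta B^{i,H})_h,\quad
\tilde U(f)=\frac1N\sum_i(\A\tilde f^i,\Delta B^{i,H})_H,\quad
M(f)=\frac1N\sum_i\cW^i(\bar f^i).
\]

\begin{lemma}\label{lem:noise}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item[(a)] For all $f\in\cL$, $\|\tilde U(f)\|_{L^q}\le cN^{-1/2}$.
\item[(b)] For each $f\in\cL$, $\sqrt N(\tilde U(f)-M(f))\to0$ in $L^2$.
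\item[(c)] Uniformly in $f\in\cL$ and $|h-H|\le n^{-1/2}$,
\[
U(f,H)-\tilde U(f)=O_L((m/n)^H),\qquad U(f,h)-U(f,H)=|h-H|\,O_L(m^H\log^2n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be generated by $X_0$ and the vectors $\Delta B^{i,H}$. Each $\tilde f^i$ is an adapted, $\mathcal G$-measurable step process. Put $\tilde M=\frac1N\sum_i\cW^i(\tilde f^i)$. By \eqref{regress} and \eqref{step}, $\tilde U(f)=\E[\tilde M\mid\mathcal G]$. The quadratic variation of the martingale defining $\tilde M$ is $N^{-2}\sum_i\|\tilde f^i\|_*^2=O_L(N^{-1})$. The inequalities of Jensen and Burkholder--Davis--Gundy give (a).

By \eqref{eulerbd} and Proposition~\ref{prop:chaos},
\[
N\E|\tilde M-M(f)|^2=\E\|\tilde f^1-\bar f\|_*^2\to0 .
\]
The residuals $\cW^i(\one_{I_j})-(\chi_j,\Delta B^{i,H})_H$ are centred, independent of $\mathcal G$, and independent for different $i$. Conditioning on $\mathcal G$ and using the seminorm $\mathfrak d_n\le\|\cdot\|_*$ of \eqref{regress}, we get
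\[
N\E|\tilde M-\tilde U(f)|^2=\E\,\mathfrak d_n(\tilde f^1)^2\le2\E\|\tilde f^1-\bar f\|_*^2+2\E\,\mathfrak d_n(\bar f)^2 .
\]
The last term tends to $0$ by Lemma~\ref{lem:cm}(a) and dominated convergence. This proves (b).

For (c), write
\[
U(f,H)-\tilde U(f)=\frac1N\sum_{i,j}(f^i_{s_j}-\tilde f^i_{s_j})^\top(\chi_j,\Delta B^{i,H})_H .
\]
The coordinates of the last factor are Gaussian with standard deviation $|\chi_j|_H$. The first bound follows from \eqref{chi} and \eqref{eulerbd}. For the second, expand $U(f,h)$ at $h=H$. By Lemma~\ref{lem:cov}(b), the derivative of $(\chi_j,\Delta B^{i,H})_h$ at $H$ is Gaussian with standard deviation at most $cm^{H-1}\log n$. So $\partial_hU(f,H)=O_L(m^H\log n)$. By the same lemma, the Taylor remainder is at most
\[
c|h-H|^2\log^2n\ \frac1N\sum_i\|f^{i,[m]}\|_*\,|\Delta B^{i,H}|_H .
\]
Here $|\Delta B^{i,H}|_H^2$ is chi-square with $nd$ degrees of freedom, and $\sqrt n|h-H|\le1$. The remainder is thus $|h-H|O_L(\log^2n)$.
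\end{proof}

Note that $m^H\log^2n=o(\sqrt n)$. We also need Kolmogorov's chaining bound \cite[Section 2.2]{VW}. If a continuous process on a subset of $\R^p$ of diameter $\delta$ has increments of $L^q$ norm at most $A|\theta-\theta'|$ for some $q>p$, then its oscillation has $L^q$ norm at most $cA\delta$. With \eqref{class} and Lemma~\ref{lem:noise}(a), it gives
\begin{equation}\label{chain}
\E\sup_{\theta\in\Theta,\,|\theta-\theta_0|\le\delta}\Big(|\tilde U(b_\theta-b_{\theta_0})|+|\tilde U(\dot b_\theta-\dot b_{\theta_0})|\Big)\le c\delta N^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:qv}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $(H^\circ,\sigma^\circ)=\Psi(V(\sigma B^H))$. This pair satisfies the conclusions of Theorem \ref{thm:joint}, and $P_0=O_L(n^{-1-2H})$. With probability tending to one, every $\rho\in\R^2$ with $n^{2H+1/2}|P_0-\rho|\le1$ satisfies
\begin{equation}\label{psi}
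\|\Psi(V(X)-\rho)-(H^\circ,\sigma^\circ)\|_n\le cn^{2H+1/2}|P_0-\rho| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar V_a=\E V_a(\sigma B^H)$, which is a constant multiple of $n^{-2H}$, and let $u^\circ_a=V_a(\sigma B^H)/\bar V_a$. By self-similarity, $\sqrt n(u^\circ-(1,1))$ is an average of $N$ i.i.d.\ vectors of the second Wiener chaos, with covariances
\[
\frac{2n}{d(n-3)^2}\sum_{k,k'=0}^{n-4}\varrho_{aa'}(k'-k)^2\longrightarrow C_{aa'} .
\]
The convergence holds because $\varrho_{aa'}(k)$ is a multiple of a fourth difference of $|k|^{2H}$, hence $O(|k|^{2H-4})$. Fourth moments are bounded by hypercontractivity. Lyapunov's theorem gives $\sqrt{Nn}(u^\circ-(1,1))\to\mathcal N(0,C)$ in law.

The pair $(h,\tau)=\Psi(u_1\bar V_1,u_2\bar V_2)$ is given by
\[
h-H=\frac12\log_2\frac{u_2}{u_1},\qquad\log\frac\tau\sigma=(h-H)\log\frac1{\alpha_n}+\frac12\log u_1+\frac12\log\frac{4-4^H}{4-4^h}.
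\]
The claims on $(H^\circ,\sigma^\circ)$ follow by the delta method. On a ball of radius $O(n^{-1/2})$ around $(1,1)$, these formulas show that $h$ and $\tau$ are Lipschitz in $u$, with constants $c$ and $c\log n$. With probability tending to one, $|u^\circ-(1,1)|\le n^{-1/2}$. Since $V(X)-\rho=V(\sigma B^H)+P_0-\rho$, this proves \eqref{psi}.

Finally, with $g^i=b^i_\theta(Y)$ in \eqref{flow},
\begin{equation}\label{Pformula}
P_a=\frac1{Nd(n-3)}\sum_{i,k}\big(2\nabla_{a,k}Z^i+\iota^i_{a,k}\big)^\top\iota^i_{a,k},\qquad\iota^i_{a,k}=\int_{t_k}^{t_{k+a}}(g^i_{s+a\alpha_n}-g^i_s)\,\dd s .
\end{equation}
For the data, \eqref{incr} gives $\iota^i_{a,k}=O_L(n^{-1-H})$, while $\nabla_{a,k}Z^i=O_L(n^{-H})$. This bounds $P_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Lemma~\ref{lem:qv} with $\rho=0$ gives $\|(h^{(0)},\tau^{(0)})-(H,\sigma)\|_n=O_\P(N^{-1/2}+n^{-1/2})$. In particular, $|h^{(0)}-H|\le n^{-1/2}$ with probability tending to one. Let $f_\theta=b_\theta-b_{\theta_0}$. As $\Delta X^i=\A b^i_{\theta_0}+\sigma\Delta B^{i,H}$,
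\[
Q(\theta,h)-Q(\theta_0,h)=\frac1N\sum_i|\A f_\theta^{i,[m]}|_h^2-\frac2N\sum_i\big(\A f_\theta^{i,[m]},\A(b^i_{\theta_0}-b_{\theta_0}^{i,[m]})\big)_h-2\sigma U(f_\theta,h).
\]
We argue uniformly in $\theta\in\Theta$ and $|h-H|\le n^{-1/2}$. The second term is $O_L(m^{-\kappa})$ by Proposition~\ref{prop:chaos}(i). The third is $o_\P(1)$ by Lemma~\ref{lem:noise}(c) and \eqref{chain}. The first converges to $\E\|\bar f_\theta\|_*^2$ for each $\theta$, by Proposition~\ref{prop:chaos}(iii). By \eqref{class} it is Lipschitz in $\theta$ with a constant $O_L(1)$, so the convergence is uniform. The limit is continuous and, by Assumption~\ref{A3}, vanishes only at $\theta_0$. Since $\Theta$ is compact, $\theta^{(0)}\to\theta_0$ in probability.
\end{proof}

\subsection{Proof of the CLT}\label{sec:pclt}

\begin{proof}[Proof of Proposition \ref{prop:score}]
Put $M=M(\dot b_{\theta_0})$. Its summands are i.i.d.\ and centred, with covariance $\cJ$ by the It\^o isometry. With $r^i$ as in \eqref{euler} for the data, and $f_\theta=b_\theta-b_{\theta_0}$,
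\begin{equation}\label{Sdec}
S(\theta,h;X)=\sigma U(\dot b_\theta,h)+\frac1N\sum_i(\A\dot b^{i,[m]}_\theta,r^i)_h-\frac1N\sum_i(\A\dot b^{i,[m]}_\theta,\A f^{i,[n]}_\theta)_h .
\end{equation}
Also $S(\theta_0,H;\tilde X)=\sigma\tilde U(\dot b_{\theta_0})$. Proposition~\ref{prop:chaos}(i) gives $|r^i|_H=O_L(n^{-\kappa})$, and $n^{-\kappa}\le\varepsilon_n$. With Lemma~\ref{lem:noise}(c) we get $R_0=O_L(\varepsilon_n)$, and with Lemma~\ref{lem:qv} we get $\cR_0=O_L(\varepsilon_n)$. By Lemma~\ref{lem:noise}(b),
\begin{equation}\label{Strue}
S(\theta_0,H;X)=\sigma M+R_0+o_\P(N^{-1/2}).
\end{equation}

We now compare each term of \eqref{Sdec} with its value at $(\theta_0,H)$. Let $x=\|\vartheta-\vartheta_0\|_n\le\delta$. By Lemma~\ref{lem:noise}(c), \eqref{class} and \eqref{chain},
\[
U(\dot b_\theta,h)-U(\dot b_{\theta_0},H)=\tilde U(\dot b_\theta-\dot b_{\theta_0})+o_\P(1)x=o_\P(1)(N^{-1/2}+x).
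\]
The second term changes by $O_L(n^{-\kappa})x$, by \eqref{class} and Lemma~\ref{lem:cov}(b). By \eqref{class}, the last average equals $J(\theta_0,h)(\theta-\theta_0)+O_L(1)|\theta-\theta_0|^2$, and $J(\theta,h)=J(\theta_0,h)+O_L(1)|\theta-\theta_0|$. Finally, $J(\theta_0,h)=\cJ+o_\P(1)$ by Proposition~\ref{prop:chaos}(iii). All these bounds are uniform.
\end{proof}

Proposition~\ref{prop:bias} rests on a deterministic estimate: the discretization error has a small Lipschitz constant. Consider two inputs $(\theta,h,Z)$ and $(\theta',h',Z')$, with $\gamma$-H\"older paths and $|h-H|,|h'-H|\le n^{-1/2}$. Primes mark the objects built from the second input. Set $\Xi^i_j=(\chi_j,\Delta Z^i)_h$ and
\begin{align*}
K^i&=1+|X^i_0|+[Z^i]_\gamma+[Z'^i]_\gamma+m^{-H}\sum_j|\Xi^i_j|,\\
\zeta^i&=[Z^i-Z'^i]_\gamma+m^{-H}\sum_j|\Xi^i_j-\Xi'^i_j|+K^i\big(|\theta-\theta'|+|h-h'|\log n\big).
\end{align*}

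\begin{lemma}\label{lem:stab}
Under Assumptions \ref{A2} and \ref{A5}, there is $\lambda>0$ such that
\[
|\cR(\theta,h,Z)-\cR(\theta',h',Z')|\le cn^{-\lambda}\,|K|_{N,4}^2\,|\zeta|_{N,2}.
\]
\end{lemma}

\begin{proof}
Write $\sK_i=\br K_i$, $\sD_i=\br\zeta_i$, $g^i=b^i_\theta(Y)$ and $\dot g^i=\dot b^i_\theta(Y)$. Note that $\sK_i\ge1$ and $\sD_i\ge\sK_i(|\theta-\theta'|+|h-h'|\log n)$. Let $G^i_j=(\dot b^i_\theta(Y)-\dot b^i_\theta(\tilde Y))_{s_j}$. The residuals in $S(\theta,h;Y)$ and $S(\theta,h;\tilde Y)$ are $r^i+\Delta Z^i$ and $\Delta Z^i$ respectively. Hence
\begin{equation}\label{Rformula}
R=\frac1N\sum_i(\A\dot g^{i,[m]},r^i)_h+\frac1N\sum_{i,j}(G^i_j)^\top\Xi^i_j=:R_1+R_2 .
\end{equation}

\emph{Step 1: sizes.} By \eqref{gron} and \eqref{flow},
\begin{equation}\label{size}
\br{Y_t}_i+\br{\tilde Y_{t_k}}_i\le c\sK_i,\qquad\br{Y_{st}}_i\le c\sK_i|t-s|^\gamma,\qquad\|g^i\|_\gamma+\|\dot g^i\|_\gamma\le c\sK_i .
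\end{equation}
Thus $|r^i_k|\le cn^{-1-\gamma}\sK_i$. By \eqref{euler} and \eqref{gron}, $\br{e_k}_i+|G^i_j|\le cn^{-\gamma}\sK_i$. The same bounds hold for the second input.

\emph{Step 2: differences of solutions.} For $f\in\{b,\partial_\theta b\}$ and configurations $y,y'$,
\[
|f(\theta,y^i,\mu^y)-f(\theta',y'^i,\mu^{y'})|\le c\br{y-y'}_i+c|\theta-\theta'|(1+\br{y'}_i).
\]
So \eqref{gron}, \eqref{size} and \eqref{flow} give
\begin{gather*}
\br{Y_t-Y'_t}_i+\br{\tilde Y_{t_k}-\tilde Y'_{t_k}}_i+\|g^i-g'^i\|_\infty+\|\dot g^i-\dot g'^i\|_\infty\le c\sD_i,\\
\br{(Y-Y')_{st}}_i\le c\sD_i|t-s|^\gamma .
\end{gather*}
Apply Lemma~\ref{lem:four} to $b$, with $(y,z,y',z')=(Y_s,Y_t,Y'_s,Y'_t)$. It yields
\begin{equation}\label{holderdiff}
[g^i-g'^i]_\gamma\le c\sK_i\sD_i,\qquad\text{hence}\qquad|r^i_k-r'^i_k|\le cn^{-1-\gamma}\sK_i\sD_i .
\end{equation}

\emph{Step 3: differences of Euler errors.} Let $\eta_k=e_k-e'_k$. Subtract the two recursions \eqref{euler}, and apply Lemma~\ref{lem:four} with $(y,z,y',z')=(\tilde Y_{t_k},Y_{t_k},\tilde Y'_{t_k},Y'_{t_k})$. By Steps 1 and 2,
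\[
|\eta^i_{k+1}|\le|\eta^i_k|+c\alpha_n\big(|\eta^i_k|+|\eta_k|_{N,1}\big)+cn^{-1-\gamma}\sK_i\sD_i .
\]
By Cauchy--Schwarz, $\frac1N\sum_l\sK_l\sD_l\le4|K|_{N,2}|\zeta|_{N,2}\le4\sK_i\sD_i$ for every $i$. The $|\cdot|_{N,1}$ version of \eqref{gron} therefore gives $|\eta^i_k|+|\eta_k|_{N,1}\le cn^{-\gamma}\sK_i\sD_i$. Applying Lemma~\ref{lem:four} to $\partial_\theta b$ at the same points, we obtain
\[
|G^i_j-G'^i_j|\le cn^{-\gamma}\sK_i\sD_i .
\]

\emph{Step 4: conclusion.} Let $\Lambda=\frac1N\sum_i\sK_i^2\sD_i\le8|K|_{N,4}^2|\zeta|_{N,2}$ and $s=(H-\frac12)_+$. By Lemma~\ref{lem:cov}(a),
\begin{align*}
|\A\dot g^{i,[m]}|_H&\le cn^s\sK_i,&|r^i|_H&\le cn^{s-\gamma}\sK_i,\\
|\A(\dot g^i-\dot g'^i)^{[m]}|_H&\le cn^s\sD_i,&|r^i-r'^i|_H&\le cn^{s-\gamma}\sK_i\sD_i .
\end{align*}
Lemma~\ref{lem:cov}(b) controls the change from $h$ to $h'$, so $|R_1-R_1'|\le cn^{2s-\gamma}\Lambda$. Steps 1 and 3 and the definitions of $K$ and $\zeta$ give
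\[
|R_2-R'_2|\le cm^Hn^{-\gamma}\Lambda\le cn^{H/2-\gamma}\Lambda .
\]
In \eqref{Pformula}, we have $|\iota^i_{a,k}|\le cn^{-1-\gamma}\sK_i$ and $|\iota^i_{a,k}-\iota'^i_{a,k}|\le cn^{-1-\gamma}\sK_i\sD_i$, by \eqref{size} and \eqref{holderdiff}. Also $|\nabla_{a,k}Z^i|\le cn^{-\gamma}\sK_i$ and $|\nabla_{a,k}(Z^i-Z'^i)|\le cn^{-\gamma}\sD_i$. Hence
\[
n^{2H+1/2}|P-P'|\le cn^{2H-2\gamma-1/2}\Lambda .
\]
The three exponents $2s-\gamma$, $H/2-\gamma$ and $2H-2\gamma-\frac12$ are negative by \eqref{gamma}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bias}]
We condition on $X_0$ throughout, and take $L=c(1+|X_0|_{N,4})^3$. For $Z=\tau B^h$, the coordinates of $\Xi^i_j$ are Gaussian with standard deviation $\tau|\chi_j|_h\le cm^{H-1}$. So when $Z'=Z$ or $Z'=\sigma B^H$, Lemma~\ref{lem:cov}(c) gives
\begin{equation}\label{Kmom}
\|K^i\|_{L^q}\le c(1+|X^i_0|).
\end{equation}

To prove \eqref{contr}, couple $Z=\tau B^h$ and $Z'=\sigma B^H$ coordinatewise as in Lemma~\ref{lem:cov}(c), and take $(\theta',h')=(\theta_0,H)$. That lemma and \eqref{chi} give
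\[
\|\zeta^i\|_{L^2}\le c(1+|X^i_0|)\big(|\theta-\theta_0|+|h-H|\log n+|\tau-\sigma|\big)\le c(1+|X^i_0|)\|\vartheta-\vartheta_0\|_n .
\]
Take expectations in Lemma~\ref{lem:stab} and use Cauchy--Schwarz and \eqref{Kmom}.

To prove \eqref{conc}, let $\psi=(\psi^i)_{i\le N}$ belong to the Cameron--Martin space of $B^h$, whose norm satisfies $\|\psi\|^2=\sum_i\|\psi^i\|^2$. A linear functional of the path, evaluated at $\psi^i$, is bounded by its standard deviation times $\|\psi^i\|$. Thus $|\psi^i_{st}|\le|t-s|^h\|\psi^i\|$ and $|(\chi_j,\Delta\psi^i)_h|\le|\chi_j|_h\|\psi^i\|$. For $Z'=Z+\tau\psi$ and $(\theta',h')=(\theta,h)$, it follows that
\begin{equation}\label{CMdir}
|\zeta|_{N,2}\le cN^{-1/2}\|\psi\| .
\end{equation}
Expand $B^h=\sum_l\xi_l\psi_l$, with $(\psi_l)$ an orthonormal basis of this space and $(\xi_l)$ i.i.d.\ standard normal. Let $\mathcal G_k=\sigma(\xi_l:l>k)$. Given $\mathcal G_k$, Lemma~\ref{lem:stab} and \eqref{CMdir} show that each coordinate of $\cR$ is a locally Lipschitz function of $(\xi_1,\dots,\xi_k)$. Its gradient has norm at most $cn^{-\lambda}N^{-1/2}|K|_{N,4}^2$, where $K$ is computed with $Z'=Z$. The Gaussian Poincar\'e inequality $\operatorname{Var}F\le\E|\nabla F|^2$ and \eqref{Kmom} give
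\[
\E\big|\cR-\E[\cR\mid\mathcal G_k]\big|^2\le L^2n^{-2\lambda}N^{-1}
\]
for every $k$. By \eqref{Pformula}, \eqref{Rformula} and \eqref{size}, $\cR$ is square integrable. As $k\to\infty$, $\E[\cR\mid\mathcal G_k]\to\bar\cR(\vartheta)$ in $L^2$, by reverse martingale convergence and the zero-one law. This proves \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:clt} and \ref{thm:joint}]
We compare the iterates with
\[
\vartheta^\circ=(\theta_0+\sigma\cJ^{-1}M,\ H^\circ,\ \sigma^\circ).
\]
By the classical CLT and Lemma~\ref{lem:qv}, $\vartheta^\circ$ has the limit laws stated in the two theorems. In particular,
\[
A_N:=N^{-1/2}+\|\vartheta^\circ-\vartheta_0\|_n=O_\P(N^{-1/2}).
\]
Let $x_\nu=\|\vartheta^{(\nu)}-\vartheta_0\|_n$, with $x_\nu=\infty$ if the iterate is undefined. By Theorem~\ref{thm:cons}, there is a deterministic $\delta\to0$ with $\delta\ge N^{-1/4}+\varepsilon_n^{1/2}$ and $\P(x_0\le\delta)\to1$.

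Let $\omega_\nu=|\cR_0-(\beta_\nu,n^{2H+1/2}\rho_\nu)|$. We claim that on $\{x_\nu\le\delta\}$,
\begin{equation}\label{omega}
\omega_\nu\le o_\P(1)(N^{-1/2}+x_\nu)+\xi_\nu,
\end{equation}
where the $o_\P(1)$ term does not depend on $\nu$ and the $\xi_\nu\ge0$ are as follows.
\begin{itemize}
\item For the plain estimator, take $\xi_\nu=|\cR_0|=O_L(\varepsilon_n)$.
\item For the centred estimator, take $\xi_\nu=0$. Indeed, $\omega_\nu\le|\cR_0-\bar\cR(\vartheta_0)|+|\bar\cR(\vartheta_0)-\bar\cR(\vartheta^{(\nu)})|$, and Proposition~\ref{prop:bias} applies.
\item For the simulated estimator, let $\xi_\nu$ be the distance from the simulated value of $\cR$ to $\bar\cR(\vartheta^{(\nu)})$ on $\{x_\nu\le\delta\}$, and $0$ elsewhere. Conditioning on the data and the earlier draws, \eqref{conc} gives $\E\xi_\nu\le cn^{-\lambda}N^{-1/2}$.
\end{itemize}
In all three cases $\max_{\nu<\nu_N}\xi_\nu=o_\P(\delta)$.

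Insert Proposition~\ref{prop:score} in the first line of \eqref{iteration}. If $x_\nu\le\delta$, we get
\[
\theta^{(\nu+1)}-\theta_0-\sigma\cJ^{-1}M=(\cJ^{-1}+o_\P(1))(R_0-\beta_\nu)+o_\P(1)(N^{-1/2}+x_\nu).
\]
For the second line we use \eqref{psi}, noting that \eqref{omega} makes all the relevant $\omega_\nu$ at most $1$ with probability tending to one. We conclude that there are $\eta=o_\P(1)$ and an event of probability tending to one on which, for all $\nu<\nu_N$,
\begin{equation}\label{onestep}
x_\nu\le\delta\quad\Longrightarrow\quad\|\vartheta^{(\nu+1)}-\vartheta^\circ\|_n\le\eta\,(N^{-1/2}+x_\nu)+c\xi_\nu .
\end{equation}

We may assume that on this event $x_0\le\delta$, $\eta\le\frac12$ and $A_N+c\max_\nu\xi_\nu\le\delta/2$. Then $x_\nu\le\delta$ implies
\[
x_{\nu+1}\le\tfrac12x_\nu+A_N+c\xi_\nu\le\delta .
\]
By induction, all iterates are well defined and lie within $\delta$ of the interior point $\vartheta_0$. Iterate this inequality up to $\nu_N-1$, use $2^{1-\nu_N}\le N^{-1/2}$, and apply \eqref{onestep} for the last step. This gives
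\begin{equation}\label{final}
\|\hat\vartheta-\vartheta^\circ\|_n\le o_\P(N^{-1/2})+c\sum_{\nu<\nu_N}2^{\nu-\nu_N}\xi_\nu .
\end{equation}
The sum is $0$ for the centred estimator, $O_\P(n^{-\lambda}N^{-1/2})$ for the simulated one, and $O_\P(\varepsilon_n)$ for the plain one. All rates and limit laws follow. Since $\|\hat\vartheta-\vartheta_0\|_n\le\delta$ with probability tending to one, Proposition~\ref{prop:score} also gives $\hat\sigma^{-2}J(\hat\theta,\hat H)\to\cI$.
\end{proof}

\begin{remark}\rm
Numerical errors in the corrections can be included in $\xi_\nu$. The theorems therefore remain true if, uniformly in $\nu$, the correction $\beta_\nu$ is computed up to $o_\P(N^{-1/2})$ and $\rho_\nu$ up to $o_\P(N^{-1/2}n^{-5/2})$. This is a requirement on the solver used for \eqref{flow}. It calls for no further data.
\end{remark}

\subsection{Proof of local asymptotic normality}\label{sec:plan}

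\begin{proof}[Proof of Theorem \ref{thm:lan}]
Let $f=b_{\theta_N}-b_{\theta_0}\in cN^{-1/2}\cL$. By Lemma~\ref{lem:cm} and \eqref{gron},
\[
\sum_i\|f^i\|_*^2\le c\sum_i\|f^i\|_\gamma^2\le\frac cN\sum_i\big(1+|X^i_0|^2+[B^{i,H}]_\gamma^2\big).
\]
By Fernique's theorem, $\E\exp(\epsilon[B^{i,H}]^2_\gamma)<\infty$ for some $\epsilon>0$. So for large $N$, Novikov's condition holds conditionally on $X_0$ for
\[
\mathcal E_N=\exp\Big(\frac1\sigma\sum_i\cW^i(f^i)-\frac1{2\sigma^2}\sum_i\|f^i\|_*^2\Big).
\]
By Girsanov's theorem and \eqref{volterra}, under $\mathcal E_N\cdot\P$ the processes $B^{i,H}-\sigma^{-1}\int_0^\cdot f^i_s\dd s$ are independent fBms. They are independent of $X_0$, whose law is unchanged. With these noises, $X$ solves \eqref{model} with parameter $\theta_N$. As $\mathcal E_N$ is a function of $X$, pathwise uniqueness gives $\mathcal E_N=\dd\P^N_{\theta_N}/\dd\P^N_{\theta_0}$.

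By \eqref{class} and Proposition~\ref{prop:chaos}, $\E\|\sqrt Nf^i-\dot b_{\theta_0}(\bar X^i,\bar\mu)v\|_*^2\to0$. The It\^o isometry and the law of large numbers now give \eqref{lan}.

Let $\mathcal O$ be the $\sigma$-field generated by \eqref{data}. The discrete likelihood ratio is $\E[\mathcal E_N\mid\mathcal O]$. Set
\[
\mathcal Z'_N=\sigma^{-2}\sqrt N\big(S(\theta_0,H;X)-\E[R_0\mid X_0]\big).
\]
This variable is $\mathcal O$-measurable. We have $R_0-\E[R_0\mid X_0]=o_\P(N^{-1/2})$, by \eqref{conc} under Assumption~\ref{A5}, and by Proposition~\ref{prop:score} if $N\varepsilon_n^2\to0$. So \eqref{Strue} gives $\mathcal Z'_N=\mathcal Z_N+o_\P(1)$. Hence the $\mathcal O$-measurable variable $\mathcal E'_N=\exp(v^\top\mathcal Z_N'-\frac12v^\top\cI v)$ satisfies $\mathcal E_N-\mathcal E'_N\to0$ in probability.

The variables $\mathcal E_N\ge0$ have mean one and converge in law to a variable of mean one. They are therefore uniformly integrable. For $A>0$,
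\[
\E\big|\E[\mathcal E_N\mid\mathcal O]-\mathcal E'_N\wedge A\big|\le\E(\mathcal E_N-A)_++\E|\mathcal E_N\wedge A-\mathcal E'_N\wedge A| .
\]
Let $N\to\infty$ and then $A\to\infty$. Since $\log\mathcal E'_N$ is tight, we obtain $\log\E[\mathcal E_N\mid\mathcal O]=\log\mathcal E'_N+o_\P(1)$. This is the discrete expansion.

Finally, \eqref{final} gives $\sqrt N(\hat\theta-\theta_0)=\cI^{-1}\mathcal Z_N+o_\P(1)$. Its limiting covariance with the log-likelihood ratio is $v$. By Le Cam's third lemma, its limit law under $\theta_N$ is $\mathcal N(v,\cI^{-1})$. For the simulated estimator we apply the lemma after adjoining the auxiliary randomness, which does not change the likelihood ratio.
\end{proof}

\appendix
\section{Appendix}

\subsection{Auxiliary results}

Write $\hat\phi(\xi)=\int e^{-i\xi t}\phi_t\,\dd t$ and $w_h(\xi)=c_h|\xi|^{1-2h}$, where $c_h=\Gamma(2h+1)\sin(\pi h)/(2\pi)$. The harmonizable representation \cite[Section 7.2]{ST} defines scalar fBms of all indices from one Hermitian white noise $\hat W$, in such a way that
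\begin{equation}\label{spec}
\int\phi\,\dd B^h=\int\hat\phi\,\sqrt{w_h}\,\dd\hat W,\qquad\E\Big|\int\phi\,\dd B^h\Big|^2=\int_\R|\hat\phi|^2w_h\,\dd\xi
\end{equation}
for every step function $\phi$. It suffices to prove the next two lemmas for $d=1$.

\begin{lemma}\label{lem:cov}
Let $n$ be large and $|h-H|,|h'-H|\le n^{-1/2}$.
\begin{enumerate}
\item[(a)] We have $c^{-1}\Gamma_H\le\Gamma_h\le c\Gamma_H$ and $|u|_h\le cn^{1+(H-1/2)_+}\max_k|u_k|$.
\item[(b)] For $j=1,2$, the matrix $\partial_h^j(\Gamma_H^{1/2}\Gamma_h^{-1}\Gamma_H^{1/2})$ has operator norm at most $c\log^jn$. In particular, $|(u,v)_h-(u,v)_{h'}|\le c|h-h'|\log n\,|u|_H|v|_H$.
\item[(c)] In the coupling \eqref{spec}, $\|[B^h-B^H]_\gamma\|_{L^q}\le c|h-H|$ and $\|[B^h]_\gamma\|_{L^q}\le c$. For $\chi\in\R^n$,
\[
\|(\chi,\Delta B^h)_h-(\chi,\Delta B^H)_H\|_{L^2}\le c|h-H|\log n\,|\chi|_H .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
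For $z\in\R^n$ let $\phi=\sum_kz_k\one_{[t_k,t_{k+1})}$. Then $z^\top\Gamma_hz=\int|\hat\phi|^2w_h$, and
\[
|\hat\phi(\xi)|=\Big|\sum_kz_ke^{-ik\alpha_n\xi}\Big|\,\frac{2|\sin(\alpha_n\xi/2)|}{|\xi|}.
\]
The last factor is at least $2\alpha_n/\pi$ for $|\xi|\le\pi/\alpha_n$. By Parseval's identity, the integral of $|\hat\phi|^2$ over this set is at least $\frac8\pi\alpha_n|z|^2$. Since $|\hat\phi|^2\le T\alpha_n|z|^2$, the integral over $|\xi|\le1/T$ is at most $2\alpha_n|z|^2$. The band $1/T\le|\xi|\le\pi/\alpha_n$ thus carries at least $\frac12\alpha_n|z|^2$. On it, $w_h\ge c^{-1}\alpha_n^{(2h-1)_+}$. Hence
\begin{equation}\label{lower}
z^\top\Gamma_hz\ge c^{-1}\alpha_n^{1\vee2h}|z|^2 .
\end{equation}

In particular, $|\hat\phi(\xi)|^2\le cn(1\wedge\xi^{-2})|z|^2\le cn^3(1\wedge\xi^{-2})\,z^\top\Gamma_hz$. Let $\ell(\xi)=1+|\log|\xi||$. For a large constant $A$, the integral of $(1\wedge\xi^{-2})\ell^2w_h$ outside $\{n^{-A}\le|\xi|\le n^A\}$ is at most $cn^{-3}$. Inside this set, $\ell\le c\log n$. Therefore
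\begin{equation}\label{logw}
\int|\hat\phi|^2\ell^2w_h\,\dd\xi\le c\log^2n\ z^\top\Gamma_hz .
\end{equation}
As $|\partial_h^jw_h|\le c\ell^jw_h$, this and Cauchy--Schwarz give $|z^\top\partial_h^j\Gamma_hz|\le c\log^jn\ z^\top\Gamma_hz$ for $j=1,2$. Integrating the case $j=1$ proves the first part of (a). The second part then follows from \eqref{lower} at $h=H$. The matrix $\Gamma_H^{-1/2}\Gamma_h\Gamma_H^{-1/2}$ has a bounded inverse, and its $j$th derivative has norm at most $c\log^jn$. Differentiating the inverse gives (b).

For (c), Cauchy--Schwarz gives
\begin{equation}\label{sqrtw}
(\sqrt{w_h}-\sqrt{w_H})^2\le c|h-H|\,\Big|\int_H^h\ell^2w_{h'}\,\dd h'\Big| .
\end{equation}
Fix $\gamma<\gamma_1<H<\gamma_2<1$. For large $n$ we have $\ell^2w_{h'}\le c(w_{\gamma_1}+w_{\gamma_2})$. So $\E|(B^h-B^H)_{st}|^2\le c|h-H|^2|t-s|^{2\gamma_1}$, and Kolmogorov's criterion gives the H\"older bounds. Next, with $z=\Gamma_h^{-1}\chi$,
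\[
(\chi,\Delta B^h)_h-(\chi,\Delta B^H)_H=z^\top\Delta(B^h-B^H)+\chi^\top(\Gamma_h^{-1}-\Gamma_H^{-1})\Delta B^H .
\]
By \eqref{sqrtw}, \eqref{logw} and (a), the first term has variance at most $c|h-H|^2\log^2n\,|\chi|_H^2$. By (b), so does the second, because $\Gamma_H^{-1/2}\Delta B^H$ is standard normal.
\end{proof}

\begin{lemma}\label{lem:cm}
Let $g$ be bounded and measurable on $[0,T]$, and zero elsewhere.
\begin{enumerate}
\item[(a)] We have $|\A g|_H\le\|g\|_*$, and $|\A g|_H\to\|g\|_*$ as $n\to\infty$.
\item[(b)] If $H\le\frac12$, then $\|g\|_*\le c\|g\|_{L^2([0,T])}$. If $H>\frac12$, then
\[
\|g\|_*^2\le c\int_0^\infty u^{-2H}\int_\R|g_{t+u}-g_t|^2\,\dd t\,\dd u .
\]
\item[(c)] We have $\|\one_{[s,t)}\|_*\le c(t-s)^{1-H}$ and $\|g\|_*\le c\|g\|_\gamma$, with the H\"older norm taken on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $|\A g|_H=\sup\{z^\top\A g:z^\top\Gamma_Hz\le1\}$ is the supremum \eqref{CM} restricted to step functions on the grid. Moving the jumps of a fixed step function to the nearest grid points changes both integrals in \eqref{CM} by $o(1)$. This proves (a).

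By Parseval's identity, Cauchy--Schwarz and \eqref{spec},
\[
\|g\|_*^2\le c\int_\R|\hat g(\xi)|^2|\xi|^{2H-1}\dd\xi .
\]
For $g=\one_{[s,t)}$ the integral is finite and equals $c(t-s)^{2-2H}$ by scaling. For $H\le\frac12$, use $|\hat g|^2\le T\|g\|^2_{L^2}$ on $|\xi|\le1$ and $|\xi|^{2H-1}\le1$ elsewhere. For $H>\frac12$, use $\int_0^\infty|e^{iu\xi}-1|^2u^{-2H}\dd u=c|\xi|^{2H-1}$. This proves (b) and the first part of (c). Finally, the inner integral in (b) is at most $c\|g\|_\gamma^2\min(1,u^{2\gamma}+u)$. This is integrable against $u^{-2H}$ when $H>\frac12$, since $\gamma>H-\frac12$.
\end{proof}

\subsection{Stochastic integrals for fractional Brownian motion}\label{app:int}

We use the Volterra representation of fBm; see \cite{DU} and \cite[Section 5.1]{Nua}. For each $H\in(0,1)$ there are a deterministic kernel $k_H$ and independent Brownian motions $W^i$ such that $B^{i,H}_t=\int_0^tk_H(t,s)\,\dd W^i_s$. For each $t$, the processes $B^{i,H}$ and $W^i$ on $[0,t]$ span the same Gaussian space. Equivalently, the functions $k_H(u,\cdot)\one_{[0,u]}$, $u\le t$, are total in $L^2([0,t])$. Our filtration is the one generated by $X_0$ and the $W^i$.

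By \eqref{CM} and the Riesz theorem, if $\|g\|_*<\infty$ there is a unique $\mathcal Tg\in L^2([0,T])$ with
\begin{equation}\label{volterra}
\int_0^tg_s\,\dd s=\int_0^tk_H(t,s)(\mathcal Tg)_s\,\dd s\quad(t\le T),\qquad\|\mathcal Tg\|_{L^2}=\|g\|_* .
\end{equation}
By totality, the restriction of $\mathcal Tg$ to $[0,t]$ is a measurable function of the restriction of $g$. So $\mathcal T$ preserves adaptedness. For adapted $g$ with $\E\|g\|_*^2<\infty$, we define the It\^o integral
\[
\cW^i(g)=\int_0^T(\mathcal Tg)_s^\top\dd W^i_s .
\]
Its quadratic variation is $\|g\|_*^2$. For scalar $g$, the same formula defines a vector in $\R^d$.

For deterministic $g$, \eqref{volterra} shows that the covariance of $\cW^i(g)$ with $\Delta B^{i,H}$ is $\A g$. Gaussian regression gives
\begin{equation}\label{regress}
\begin{gathered}
\E[\cW^i(g)\mid\Delta B^{i,H}]=(\A g,\Delta B^{i,H})_H,\\
\mathfrak d_n(g)^2:=\operatorname{Var}\big(\cW^i(g)-(\A g,\Delta B^{i,H})_H\big)=\|g\|_*^2-|\A g|_H^2,
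\end{gathered}
\end{equation}
and the residuals are jointly independent of $\Delta B^{i,H}$. Finally, $\mathcal T\one_{I_j}$ vanishes before time $s_j$. So an adapted step process on the cells $I_j$ satisfies
\begin{equation}\label{step}
\cW^i\Big(\sum_jg_{s_j}\one_{I_j}\Big)=\sum_jg_{s_j}^\top\,\cW^i(\one_{I_j}).
\end{equation}

\subsection{Lions derivatives}

Let $f\in\{b,\partial_\theta b\}$ and $F^i_\theta(y)=f(\theta,y^i,\mu^y)$. Under Assumption~\ref{A5}, $F^i_\theta$ is $C^1$ on $(\R^d)^N$. By \cite[Proposition 5.35]{CD}, its derivative in the direction $u$ is
\begin{equation}\label{lions}
\partial F^i_\theta(y)u=\partial_xf(\theta,y^i,\mu^y)u^i+\frac1N\sum_l\partial_\mu f(\theta,y^i,\mu^y)(y^l)\,u^l .
\end{equation}

\begin{lemma}\label{lem:four}
Let Assumptions \ref{A2} and \ref{A5} hold. For $y,z,y',z'\in(\R^d)^N$, put $u=z-y$ and $u'=z'-y'$. Then
\begin{multline*}
|F^i_\theta(z)-F^i_\theta(y)-F^i_{\theta'}(z')+F^i_{\theta'}(y')|\\
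\le c\big(|u^i-u'^i|+|u-u'|_{N,1}\big)+c\br{u'}_i\big(\br{y-y'}_i+\br{z-z'}_i+|\theta-\theta'|\big).
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{class}, replacing $\theta'$ by $\theta$ costs at most $c|\theta-\theta'|\br{u'}_i$. For $\theta'=\theta$, the difference equals
\[
\int_0^1\partial F^i_\theta(y+su)(u-u')\,\dd s+\int_0^1\big(\partial F^i_\theta(y+su)-\partial F^i_\theta(y'+su')\big)u'\,\dd s .
\]
The derivatives in \eqref{lions} are bounded, which controls the first integral. Let $w=(1-s)(y-y')+s(z-z')$. The derivatives are Lipschitz, so the second integrand is at most
\[
c\br w_i|u'^i|+\frac cN\sum_l\big(\br w_i+|w^l|\big)|u'^l|\le c\br w_i\br{u'}_i,
\]
by Cauchy--Schwarz. It remains to note that $\br w_i\le\br{y-y'}_i+\br{z-z'}_i$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHPP} C. Amorino, A. Heidari, V. Pilipauskait\.e and M. Podolskij. Parameter estimation of discretely observed interacting particle systems. \emph{Stochastic Process. Appl.} 163 (2023).
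\bibitem{ANS} C. Amorino, I. Nourdin and R. Shevchenko. Fractional interacting particle system: drift parameter estimation via Malliavin calculus. arXiv:2502.06514.
\bibitem{APS} C. Amorino, A. Puel and R. Shevchenko. Parameter estimation for discretely observed rough fractional interacting particle systems. arXiv:2611.24287.
\bibitem{BS} B. M. Bibby and M. S\o rensen. Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1 (1995).
\bibitem{CD} R. Carmona and F. Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.
\bibitem{Chi} K. Chiba. LAN property for stochastic differential equations driven by fractional Brownian motion of Hurst parameter $H\in(1/4,1/2)$. arXiv:1804.04108.
\bibitem{Coe} J.-F. Coeurjolly. Estimating the parameters of a fractional Brownian motion by discrete variations of its sample paths. \emph{Stat. Inference Stoch. Process.} 4 (2001).
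\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. K. Friz and M. Maurelli. Pathwise McKean--Vlasov theory with additive noise. \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{DU} L. Decreusefond and A. S. \"Ust\"unel. Stochastic analysis of the fractional Brownian motion. \emph{Potential Anal.} 10 (1999).
\bibitem{DH} L. Della Maestra and M. Hoffmann. The LAN property for McKean--Vlasov models in a mean-field regime. \emph{Stochastic Process. Appl.} 155 (2023).
\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{GMR} C. Gouri\'eroux, A. Monfort and E. Renault. Indirect inference. \emph{J. Appl. Econometrics} 8 (1993).
\bibitem{HP} A. Heidari and M. Podolskij. Local asymptotic normality for discretely observed McKean--Vlasov diffusions. arXiv:2511.13366.
\bibitem{IL} J. Istas and G. Lang. Quadratic variations and estimation of the local H\"older index of a Gaussian process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997).
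\bibitem{Kas} R. A. Kasonga. Maximum likelihood theory for large interacting systems. \emph{SIAM J. Appl. Math.} 50 (1990).
\bibitem{KLB} M. L. Kleptsyna and A. Le Breton. Statistical analysis of the fractional Ornstein--Uhlenbeck type process. \emph{Stat. Inference Stoch. Process.} 5 (2002).
\bibitem{Kuk} A. Y. C. Kuk. Asymptotically unbiased estimation in generalized linear models with random effects. \emph{J. Roy. Statist. Soc. Ser. B} 57 (1995).
\bibitem{LY} L. Le Cam and G. L. Yang. On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} 16 (1988).
\bibitem{LNT} Y. Liu, E. Nualart and S. Tindel. LAN property for stochastic differential equations with additive fractional noise and continuous time observation. \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
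\bibitem{ST} G. Samorodnitsky and M. S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.
\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{Lecture Notes in Math.} 1464. Springer, 1991.
\bibitem{TV} C. A. Tudor and F. G. Viens. Statistical aspects of the fractional stochastic calculus. \emph{Ann. Statist.} 35 (2007).
\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\end{thebibliography}

\end{document}
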